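\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\ts}{\theta^\star}
\newcommand{\Ts}{\Theta^\star}
\newcommand{\tb}{\bar\theta}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\kic}{\kappa_{\mathrm{IC}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Model selection consistency of regularized M-estimators\\ along the regularization path}
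\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Sun and Taylor showed that a regularized M-estimator lies in the true model subspace if the penalty is geometrically decomposable, the Hessian of the loss is Lipschitz and irrepresentable, and the regularization parameter lies in a bounded window. We prove a theorem that contains theirs and allows any closed convex penalty and any convex $C^2$ loss. If the Hessians on a region are irrepresentable, the model is selected for every regularization parameter above an explicit threshold whose error ball fits in that region. When the region is the whole subspace, there is no upper limit. The threshold is that of the worst quadratic loss with one of these Hessians, and it is optimal. A second theorem treats curved models, such as matrices of bounded rank. For low-rank multivariate regression it gives the optimal constant in the threshold and removes the dependence of the sample size on the rank.
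\end{abstract}

\section{Introduction}

Convex penalties are used to make estimates simple: sparse, piecewise constant, or of low rank. A basic question is whether the estimate is as simple as the parameter it estimates. We study this question for solutions $\hat\theta$ of
\begin{equation}\label{eq:main}
\min_{\theta\in\R^p}\ F(\theta)=\ell(\theta)+\lambda\rho(\theta),\qquad \lambda>0 .
\end{equation}
The target $\ts$ belongs to a model, and $\hat\theta$ is \emph{model selection consistent} if it belongs to that model too.

Lee, Sun and Taylor \cite[Theorem 3.4]{LST} treat a model subspace $M$ and a geometrically decomposable penalty. They assume restricted strong convexity with constant $m$, an $L$-Lipschitz Hessian, and irrepresentability at $\ts$ with margin $\tau$. They show that $\hat\theta$ is unique, lies in $M$, and is within $2\lambda K/m$ of $\ts$, provided
\begin{equation}\label{eq:window}
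\frac{4\kic}{\tau}\varrho^*(\nabla\ell(\ts))<\lambda<\frac{m^2\tau}{8LK^2\kappa_{\varrho^*}\kic},
\qquad K=\kappa_\rho+\frac{\tau\kappa_\varrho}{4\kic}.
\end{equation}
Here $\varrho$ is a norm and the $\kappa$'s are compatibility constants, recalled in Appendix~\ref{app:3}. The upper limit comes from a Taylor expansion of $\nabla\ell$ at $\ts$. For $s$-sparse vectors it is of order $1/s$, so the window is typically empty unless the sample size satisfies $n\gtrsim s^2\log p$.

We replace the expansion by an exact identity. Along a suitable curve, the dual certificate of $\ell$ is an average of the certificates of the quadratic losses given by its Hessians. This leaves no remainder to control, and it uses no structure of the penalty.

Section~\ref{sec:irr} defines irrepresentability for a general penalty. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}, and its converse. Section~\ref{sec:ex} gives two statistical examples. Section~\ref{sec:curved} extends the method to curved models and applies it to the nuclear norm.

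\subsection{Notation}

We write $P_N$ for the Euclidean projector onto a subspace $N$, and $\rho^*$ for the dual of a norm $\rho$. On matrices, $\|\cdot\|_2$, $\|\cdot\|_\op$ and $\|\cdot\|_*$ are the Frobenius, spectral and nuclear norms, and $\|\cdot\|_\infty$ is the largest $\ell_1$ norm of a row. We set
\[
W=\nabla\ell(\ts),\quad Q_\xi=\nabla^2\ell(\xi),\quad \ell_0(\theta)=\ell(\theta)-\ell(\ts)-W^T(\theta-\ts),\quad \rho_w(x)=\rho(x)+w^Tx .
\]
We say that $Q\succeq m$ on $N$ if $\Delta^TQ\Delta\ge m\|\Delta\|_2^2$ for all $\Delta\in N$.

\subsection{Earlier work on model selection consistency}

For the lasso, the irrepresentable condition and the primal-dual witness method are due to \cite{ZY,Wai}; see also the exact recovery condition of \cite{Tro}. For least squares, \cite{VGFP,GSST} treat much larger classes of penalties with subspace models. Fixed-dimensional asymptotics appear in \cite{RWY,HWBK}. The non-asymptotic results we know for other losses \cite{RWL,LST,LSRC,GKNW} all bound a Taylor remainder. For instance, Li et al.\ \cite{LSRC} weaken the Lipschitz assumption of \cite{LST} for the $\ell_1$ penalty, but still need $\lambda\lesssim1/s$.

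For curved models, Bach \cite{Bach} proves asymptotic rank consistency. Vaiter, Peyr\'e and Fadili \cite{VPF} extend this to partly smooth penalties, for least squares and sufficiently small $\lambda$. Corollary 5.5 of \cite{LST} is non-asymptotic but needs a sample size quadratic in the rank $r$. Under a restricted isometry constant $\delta$, McRae \cite{McR} bounds the rank of the matrix lasso by $(1+25(\delta+\|W\|_\op/\lambda)^2)r$. That bound gives rank at most $r$ only when $\delta+\|W\|_\op/\lambda<1/(5\sqrt r)$.

We borrow two ideas from other fields. The projection inequality in Section~\ref{sec:irr} is a strict form of the criterion for a convex set to be invariant under a gradient flow \cite{Bre,Bar}. The curve in Lemma~\ref{lem:curve} is a dual geodesic in the sense of information geometry \cite{AN}.

\section{Irrepresentability without decomposability}\label{sec:irr}

Let $Q\succeq0$ be positive definite on $M$. The \emph{$Q$-orthogonal projector} onto $M$ is $\Pi_Q=(P_MQP_M)^\dagger Q$. It is characterized by $\Pi_Qx\in M$ and $Q(x-\Pi_Qx)\in M^\perp$.

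\begin{definition}
Let $O\subseteq\R^p$ be open and $w\in\R^p$. The matrix $Q$ is \emph{irrepresentable for $w$ on $O$} if
\begin{equation}\label{eq:irr}
\rho_w(\Pi_Qx)<\rho_w(x)\quad\text{for all }x\in O\setminus M\text{ with }\rho(x)<\infty .
\end{equation}
\end{definition}

Take, for example, $\rho=\|\cdot\|_1$ and $M=\{\theta:\theta_{S^c}=0\}$. Let $\Gamma=Q_{S^cS}Q_{SS}^{-1}$, with rows $\Gamma_j$. Then $(\Pi_Qx)_S=x_S+\Gamma^Tx_{S^c}$. Testing $x=\pm e_j$ and using the triangle inequality shows that \eqref{eq:irr} on $\R^p$ is equivalent to
\begin{equation}\label{eq:lasso}
\|\Gamma_j\|_1+|w_j-\Gamma_jw_S|<1\quad\text{for all }j\notin S .
\end{equation}
On a small neighborhood of a point with support $S$ and sign vector $\sigma$, it is equivalent to the weaker condition $\|\Gamma(\sigma+w_S)-w_{S^c}\|_\infty<1$. So the choice of $O$ covers both classical forms of irrepresentability.

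A geometrically decomposable penalty is a sum of support functions $\rho=h_A+h_I+h_{E^\perp}$. Here $A$ and $I$ are compact and convex, $0$ is in the relative interior of $I$, $E$ is a subspace, and $M=E\cap\spn(I)^\perp$. Let $V(z)=\inf\{\gamma_I(y):z-y\in E^\perp\}$, where $\gamma_I$ is the gauge of $I$. The irrepresentable condition of \cite{LST} is $\sup_{z\in A}V((\Pi_Q^T-\Id)z)<1-\tau$.

\begin{lemma}\label{lem:geom}
If $\rho$ is geometrically decomposable and $V((\Pi_Q^T-\Id)(z+w))<1$ for all $z\in A$, then $Q$ is irrepresentable for $w$ on $\R^p$.
\end{lemma}

\begin{proof}
Let $x\in E\setminus M$, so that $h_I(x)>0$. Choose $z\in A$ with $h_A(\Pi_Qx)=z^T\Pi_Qx$, and put $y=(\Pi_Q^T-\Id)(z+w)$. Then
\[
\rho_w(\Pi_Qx)=(z+w)^Tx+y^Tx\le h_A(x)+w^Tx+V(y)h_I(x)<\rho_w(x).\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Problem setup}

Let $\ell:\R^p\to\R$ be convex and $C^2$, and let $M$ be a subspace containing $\ts$. Let $\rho:\R^p\to\R\cup\{\infty\}$ be closed, convex and finite at $\ts$. It need not be homogeneous, and it may encode constraints. For the error bound, fix $\kappa_\rho>0$ such that
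\[
\rho(\theta)\ge\rho(\ts)-\kappa_\rho\|\theta-\ts\|_2\quad\text{for }\theta\in M .
\]
Such a constant exists whenever $\partial\rho(\ts)\ne\emptyset$. For sublinear $\rho$, the constant $\kappa_\rho$ of \cite{LST} has this property.

\subsection{The main result}

Fix a set $C\subseteq M$ and an open set $O\supseteq C$. Write $\Pi_\xi=\Pi_{Q_\xi}$.

\begin{assumption}[Restricted strong convexity]\label{a:rsc}
For some $m>0$, $Q_\xi\succeq m$ on $M$ for all $\xi\in C$.
\end{assumption}

\begin{assumption}[Irrepresentability]\label{a:irr}
For all $\xi\in C$, $Q_\xi$ is irrepresentable for $w=0$ on $O$.
\end{assumption}

The noise enters through the threshold
\[
\lambda_0=\sup\Bigl\{\frac{W^T(\Pi_\xi x-x)}{\rho(x)-\rho(\Pi_\xi x)}\ :\ \xi\in C,\ x\in O\setminus M,\ \rho(x)<\infty\Bigr\}.
\]
If $\lambda>\lambda_0$, then every $Q_\xi$ with $\xi\in C$ is irrepresentable for $W/\lambda$ on $O$. If the condition of \cite{LST} holds throughout $C$ with constants $\tau$ and $\kic$, Lemma~\ref{lem:geom} gives $\lambda_0\le\kic\varrho^*(W)/\tau$.

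\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{a:rsc} and \ref{a:irr} hold. Let $\lambda>\lambda_0$ and $R=(\kappa_\rho\lambda+\|P_MW\|_2)/m$, and suppose $C$ contains $\{\theta\in M:\|\theta-\ts\|_2\le2R\}$. Then \eqref{eq:main} has exactly one solution, and it is
\begin{enumerate}
\item consistent: $\|\hat\theta-\ts\|_2\le R$;
\item model selection consistent: $\hat\theta\in M$.
\end{enumerate}
If $C=M$, this holds for every $\lambda>\lambda_0$. In that case, uniqueness and part 2 remain true if Assumption \ref{a:rsc} is weakened to positive definiteness of each $Q_\xi$ on $M$, provided $F$ attains its minimum over $M$.
\end{theorem}

\begin{proof}
We solve the problem restricted to $M$, write the gradient at that solution as an average along a curve, and then compare $F$ on and off $M$. The curve comes from the following lemma, proved in Appendix~\ref{app:3}.

\begin{lemma}\label{lem:curve}
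Let $N$ be a subspace, $\theta\in\ts+N$ and $g=\nabla\ell_0(\theta)$. Let $R>0$ and $B=\{\xi\in\ts+N:\|\xi-\ts\|_2\le2R\}$. Suppose $Q_\xi\succeq m$ on $N$ for all $\xi\in B$, and $g^T(\theta-\ts)\le mR\|\theta-\ts\|_2$. Then $\|\theta-\ts\|_2\le R$, and there is a $C^1$ curve $(\xi_t)_{0\le t\le1}$ in $B$ from $\ts$ to $\theta$ with
\begin{equation}\label{eq:curve}
P_N\nabla\ell_0(\xi_t)=tP_Ng,\qquad\text{and hence}\qquad P_NQ_{\xi_t}\dot\xi_t=P_Ng .
\end{equation}
If instead $Q_\xi$ is positive definite on $N$ for all $\xi\in\ts+N$, such a curve exists in $\ts+N$ for every $\theta\in\ts+N$.
\end{lemma}

\emph{Step 1: the restricted problem.} Take $N=M$. Let $\tb$ minimize $F$ over $B$, and put $g=\nabla\ell_0(\tb)$. Optimality in the direction $\ts-\tb$ gives
\[
g^T(\tb-\ts)\le-W^T(\tb-\ts)+\lambda\bigl(\rho(\ts)-\rho(\tb)\bigr)\le mR\|\tb-\ts\|_2 .
\]
Lemma~\ref{lem:curve} gives $\|\tb-\ts\|_2\le R$ and a curve $\xi_t$ in $C$ from $\ts$ to $\tb$. Since $\tb$ is interior to $B$, it minimizes $F$ over $M$. For the last claim of the theorem, let $\tb$ be a minimizer over $M$ and use the last part of the lemma. In both cases $Q_{\tb}$ is positive definite on $M$, so $\tb$ is the only minimizer over $M$.

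\emph{Step 2: averaging.} Let $x\in\R^p$. Both $\dot\xi_t$ and $\Pi_{\xi_t}x$ lie in $M$, so \eqref{eq:curve} gives
\[
x^TQ_{\xi_t}\dot\xi_t=(\Pi_{\xi_t}x)^TQ_{\xi_t}\dot\xi_t=g^T\Pi_{\xi_t}x .
\]
The left side is the derivative of $x^T\nabla\ell_0(\xi_t)$. Integrating over $[0,1]$ yields
\begin{equation}\label{eq:avg}
g^Tx=g^T\bar\Pi x,\qquad \bar\Pi=\int_0^1\Pi_{\xi_t}\,dt .
\end{equation}

\emph{Step 3: comparison.} Let $w=W/\lambda$, and let $x\in O\setminus M$ have $\rho(x)<\infty$. By Jensen's inequality and irrepresentability,
\[
\rho_w(\bar\Pi x)\le\int_0^1\rho_w(\Pi_{\xi_t}x)\,dt<\rho_w(x).
\]
Up to a constant, $F=\ell_0+\lambda\rho_w$. Convexity of $\ell_0$ and \eqref{eq:avg} give
\begin{align*}
F(x)-F(\tb)&\ge g^T(x-\tb)+\lambda\bigl(\rho_w(x)-\rho_w(\tb)\bigr)\\
&>g^T(\bar\Pi x-\tb)+\lambda\bigl(\rho_w(\bar\Pi x)-\rho_w(\tb)\bigr)\ge0 .
\end{align*}
The last inequality is the optimality condition for $\tb$ on $M$, tested at $\bar\Pi x\in M$. Thus $\tb$ is a strict minimizer of $F$ on the open set $O$. Since $F$ is convex, $\tb$ is its only minimizer.
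\end{proof}

Steps 2 and 3 use the Hessians only on the curve. The next corollary, proved in Appendix~\ref{app:3}, shows that Theorem~\ref{thm:main} contains the theorem of \cite{LST}. We read that theorem as its proof requires: the assumptions hold on its error ball, and $\kappa_{\varrho^*}$ bounds $\varrho^*/\|\cdot\|_2$ on all of $\R^p$.

\begin{corollary}\label{cor:LST}
Under the hypotheses of \cite[Theorem 3.4]{LST}, every $\lambda$ in the window \eqref{eq:window} satisfies the hypotheses of Theorem~\ref{thm:main}, with $O=\R^p$ and $R\le\lambda K/m$.
\end{corollary}

\subsection{Converse results}

Irrepresentability at $\ts$ alone cannot give the whole range of $\lambda$. Let $\rho=\|\cdot\|_1$ on $\R^2$, $M=\R\times\{0\}$, $\ts=(2,0)$ and
\[
\ell(\theta)=\tfrac12\|\theta-\ts\|_2^2+(1-\theta_1-2\theta_2)_+^3 .
\]
The loss is strongly convex with a Lipschitz Hessian, $W=0$ and $Q_{\ts}=\Id$. But $\nabla\ell(0)=(-5,-6)$. For $5\le\lambda<6$, the origin therefore minimizes $F$ over $M$ and not over $\R^2$.

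In general, one Hessian that strictly violates \eqref{eq:irr} makes model selection fail for a translate of the loss.

\begin{theorem}\label{thm:conv}
Let $\rho$ be finite, let $\xi\in M$, and let $Q_\xi$ be positive definite on $M$. Suppose $\rho_w(\Pi_\xi x)>\rho_w(x)$ for some $x$, and put $\theta_0=\Pi_\xi x$. For all small $\lambda>0$ there are $\theta'\in M$ with $\|\theta'-\theta_0\|_2\lesssim\lambda$ and a loss
\[
\tilde\ell(\theta)=\ell(\theta+\xi-\theta_0)+b^T\theta,\qquad\nabla\tilde\ell(\theta')=\lambda w,
\]
such that $\tilde\ell+\lambda\rho$ has no minimizer in $M$. If $\ell$ is quadratic, this holds for every $\lambda>0$.
\end{theorem}

\begin{proof}
Choose $z\in\partial\rho(\theta_0)$. By the inverse function theorem, for small $\lambda$ there is $\Delta\in M$ with $\|\Delta\|_2\lesssim\lambda$ and
\[
P_M\bigl(\nabla\ell(\xi+\Delta)-\nabla\ell(\xi)\bigr)=\lambda P_M(z+w).
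\]
Put $\theta'=\theta_0+\Delta$ and $b=\lambda w-\nabla\ell(\xi+\Delta)$. Then $P_M\nabla\tilde\ell(\theta_0)=-\lambda P_Mz$, so $\theta_0$ minimizes $\tilde\ell+\lambda\rho$ over $M$.

Let $d=x-\theta_0$. Since $d^TQ_\xi\Delta=0$, we have $d^T\nabla\tilde\ell(\theta_0)=\lambda w^Td+o(\lambda)$. The derivative of $\tilde\ell+\lambda\rho$ at $\theta_0$ along $d$ is thus at most $\lambda(\rho_w(x)-\rho_w(\theta_0))+o(\lambda)$, which is negative. For quadratic $\ell$, $\Delta$ exists for every $\lambda$ and the $o(\lambda)$ term vanishes.
\end{proof}

This shows that $\lambda_0$ is optimal for finite penalties. If $0<\lambda<\lambda_0$, some $Q_\xi$ with $\xi\in C$ strictly violates \eqref{eq:irr} for $w=W/\lambda$. The quadratic loss with that Hessian, and with gradient $W$ at a suitable target in $M$, then fails to select the model.

\section{Examples}\label{sec:ex}

In this section $\rho=\|\cdot\|_1$, $S$ is the support of $\ts$, $s=|S|\ge1$, $p\ge2$, and $M=\{\theta:\theta_{S^c}=0\}$.

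\subsection{Sparse generalized linear regression}

Let $\ell(\theta)=\frac1n\sum_i\phi(x_i^T\theta,y_i)$ with i.i.d.\ pairs $(x_i,y_i)$. Suppose $x_i^Tv$ has subgaussian norm at most $\sigma\|v\|_2$ for all $v$. Suppose $\phi$ is convex in its first argument, with a derivative $\phi'$ that is bounded by $1$ and $1$-Lipschitz. The logistic and Huber losses are examples. Assume that $\cL=\mathbf E[\ell-\ell(0)]$ is $C^2$ and that $\nabla\cL(\ts)=0$.

\begin{corollary}\label{cor:glm}
Suppose $H=\nabla^2\cL(\xi)$ satisfies $H_{SS}\succeq m$ and $\|H_{S^cS}H_{SS}^{-1}\|_\infty\le1-\tau$ for all $\xi\in M$ with $\|\xi-\ts\|_2\le3\lambda\sqrt s/m$. There is a constant $c=c(\sigma,m)$ with the following property. If $n\ge c(s+\log p)$ and
\[
\lambda\ge\frac c\tau\Bigl(\sqrt{\frac{\log p}{n}}+\frac sn\Bigr),
\]
then with probability at least $1-1/p$ every solution lies in $M$ and within $2\lambda\sqrt s/m$ of $\ts$.
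\end{corollary}

The proof is in Appendix~\ref{app:4}. Both kinds of consistency hold once $n\gg s\log p+s^{3/2}$, compared with $s^2\log p$ in \cite{LST,LSRC}. The price is that irrepresentability is assumed on a shrinking ball rather than at one point. It is assumed only for the population Hessian.

\subsection{Learning an Ising model on a forest}

Consider the distribution on $\{\pm1\}^q$ proportional to $\exp(\sum_{i<j}\theta_{ij}x_ix_j)$, so that $p=\binom q2$. Let $\ell$ be the average negative log-likelihood of $n$ independent samples from $\ts$. The bound in \cite[Corollary 4.5]{LST} asks for a sample size proportional to $s^2\log p$. The following result does not depend on $s$ or on the degrees.

\begin{corollary}
Suppose $S$ is a forest and $|\tanh\ts_e|\le b<1/2$ for all $e$. With probability at least $1-2/p$, for every $\lambda>2\frac{1+2b}{1-2b}\sqrt{\log p/n}$ the solution is unique and lies in $M$. On the same event, its support is $S$ whenever also $\min_{e\in S}|\tanh\ts_e|>2\lambda$.
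\end{corollary}

\begin{proof}
By Hoeffding's inequality, $\|W\|_\infty\le2\sqrt{\log p/n}$ with the stated probability. For $\xi\in M$, the edge products $x_e$, $e\in S$, are independent with means $\tanh\xi_e$. The restricted solution is therefore explicit: $\tanh\tb_e$ is the sample mean of $x_e$, soft-thresholded at $\lambda$. Since $\lambda\ge\|W\|_\infty$, we have $|\tanh\tb_e|\le b$. On the curve \eqref{eq:curve}, each $\tanh\xi_{t,e}$ is affine in $t$, so it stays in $[-b,b]$.

The row $\Gamma_{ij}$ consists of the regression coefficients of $x_ix_j$ on $(x_e)_{e\in S}$. It vanishes if $i$ and $j$ lie in different trees. Otherwise $x_ix_j$ is the product of the $x_e$ along a path of length $k\ge2$, and $\|\Gamma_{ij}\|_1\le kb^{k-1}\le2b$. So \eqref{eq:lasso} holds on the curve with $w=W/\lambda$, and Steps 2 and 3 above give $\hat\theta=\tb$. The last claim follows from the formula for $\tb$.
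\end{proof}

\section{Model selection properties for curved models}\label{sec:curved}

\subsection{Background and problem setup}

The matrices of rank at most $r$ do not form a subspace, and the problem restricted to them is not convex. However, the difference of two such matrices always lies in a tangent space of the model, usually at a third point. We apply Lemma~\ref{lem:curve} in subspaces built from these tangent spaces.

Let $\rho$ be a norm and $\cM$ a closed cone containing $\ts$, not necessarily convex. Let $\cZ$ be the closure of $\bigcup_{x\notin\cM}\partial\rho(x)$. A point with a subgradient outside $\cZ$ must lie in $\cM$.

\begin{definition}\label{def:frame}
A family of pairs $(T,a)$, with $T$ a subspace and $a\notin T$, is a \emph{family of frames} for $(\rho,\cM)$ if the following hold for all $\theta,\theta'\in\cM$.
\begin{enumerate}
\item Some frame has $\theta-\theta'\in T$.
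\item For each $z\in\partial\rho(\theta)\cap\cZ$, some frame has $z\in\partial\rho(a)$ and $\theta-\theta'\in T+ca$ with $c\ge0$.
\end{enumerate}
\end{definition}

For subspaces $\cU\subseteq\R^{p_1}$ and $\cV\subseteq\R^{p_2}$, put $T(\cU,\cV)=\{\Theta:P_{\cU^\perp}\Theta P_{\cV^\perp}=0\}$. The next lemma is proved in Appendix~\ref{app:5}.

\begin{lemma}\label{lem:frames}
Let $\rho=\|\cdot\|_*$ and $\cM=\{\Theta:\rank\Theta\le r\}$, where $1\le r<\min(p_1,p_2)$. The pairs $(T(\cU,\cV),uv^T)$, with $\dim\cU=\dim\cV=r$ and unit vectors $u\perp\cU$, $v\perp\cV$, form a family of frames.
\end{lemma}

\subsection{Model selection consistency}

Fix a family of frames and a set $C\subseteq\R^p$. Suppose $Q_\xi\succeq m>0$ on $T+\spn(a)$ for all $\xi\in C$ and all frames. Let $\Pi_\xi^{(T)}$ be the $Q_\xi$-orthogonal projector onto $T$. Taking extrema over $\xi\in C$ and all frames, define
\[
\tau=\inf\min_{z\in\partial\rho(a)}z^T\bigl(a-\Pi^{(T)}_\xi a\bigr),\qquad
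\kic=\sup\rho\bigl(a-\Pi^{(T)}_\xi a\bigr).
\]
Let $\kappa$ bound $\rho/\|\cdot\|_2$ on all the subspaces $T+\spn(a)$.

\begin{theorem}\label{thm:curved}
Suppose $\tau>0$ and $\lambda>\kic\rho^*(W)/\tau$. Put $R=2\kappa\lambda/m$, and suppose $C$ contains the ball of radius $2R$ around $\ts$. Then \eqref{eq:main} has exactly one solution, and it is
\begin{enumerate}
\item consistent: $\|\hat\theta-\ts\|_2\le R$;
\item model selection consistent: $\hat\theta\in\cM$.
\end{enumerate}
\end{theorem}

There is no condition on the size of $\ts$, and no upper limit on $\lambda$ when $C=\R^p$.

\begin{proof}
We increase the signal and the noise from zero and show that the subgradient never reaches $\cZ$. For $t\in[0,1]$, let
\[
F_t(\theta)=\ell_0\bigl(\theta+(1-t)\ts\bigr)+tW^T\theta+\lambda\rho(\theta).
\]
Then $F_1=F$ up to a constant. Since $\kic\ge\tau$, we have $\lambda>\rho^*(W)$. Also $\ell_0\ge0$, so the minimizers of $F_t$ exist and are bounded uniformly in $t$. The smooth part of $F_t$ is affine on the set of minimizers, so its gradient is constant there. Hence
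\[
z_t=-\lambda^{-1}\bigl(\nabla\ell_0(\theta+(1-t)\ts)+tW\bigr)\in\partial\rho(\theta)
\]
is the same for all minimizers $\theta$. It is continuous in $t$, because limits of minimizers are minimizers.

At $t=0$ the origin is a minimizer, so $z_0=0$. This is not in $\cZ$, since $\rho^*=1$ on $\cZ$. Suppose there is a first time $t>0$ with $z_t\in\cZ$. All minimizers at earlier times lie in the closed set $\cM$, so $F_t$ has a minimizer $\theta\in\cM$. By Definition~\ref{def:frame}, some frame satisfies
\[
z_t\in\partial\rho(a),\qquad\Delta:=\theta-t\ts\in T+ca,\qquad c\ge0 .
\]
Put $N=T+\spn(a)$ and $g=\nabla\ell_0(\ts+\Delta)=-\lambda z_t-tW$. Then $g^T\Delta\le2\lambda\rho(\Delta)\le mR\|\Delta\|_2$. Lemma~\ref{lem:curve} gives a curve $(\xi_s)$ in $C$ from $\ts$ to $\ts+\Delta$.

Write $\dot\xi_s\in T+c_sa$, so that $\int_0^1c_s\,ds=c$. The vector $d_s=a-\Pi^{(T)}_{\xi_s}a$ lies in $N$ and is $Q_{\xi_s}$-orthogonal to $T$. By \eqref{eq:curve},
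\[
c_s\,d_s^TQ_{\xi_s}d_s=d_s^TQ_{\xi_s}\dot\xi_s=g^Td_s\le-\lambda\tau+\kic\rho^*(W)<0 .
\]
So $c_s<0$ for all $s$, which contradicts $c\ge0$.

Thus $z_1\notin\cZ$, and every solution lies in $\cM$. Part 1 of Definition~\ref{def:frame} and Lemma~\ref{lem:curve}, with the same bound on $g^T\Delta$, give the error bound. Two distinct solutions would differ by an element of some $T$. Then $\ell$ would be strictly convex on the segment between them, which is impossible.
\end{proof}

\subsection{Rank consistency}

We now use the frames of Lemma~\ref{lem:frames}, with $\rank\Ts\le r$. Write $a=uv^T$ and $b=\Pi^{(T)}_\xi a$. Since $a\perp b$, the formula for $\partial\|a\|_*$ gives
\begin{equation}\label{eq:tau}
\tau=1-\sup\|(\Id-uu^T)\,b\,(\Id-vv^T)\|_* .
\end{equation}
Suppose that $m\|\Delta\|_2^2\le\langle\Delta,Q_\xi\Delta\rangle\le\bar m\|\Delta\|_2^2$ whenever $\xi\in C$ and $\rank\Delta\le2r+1$. Put
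\[
\delta=\frac{\bar m-m}{\bar m+m},\qquad\chi=\frac1{\sqrt{1-\delta^2}}=\frac{m+\bar m}{2\sqrt{m\bar m}} .
\]
Wielandt's inequality \cite{HJ} says that vectors orthogonal for a quadratic form with spectrum in $[m,\bar m]$ have Euclidean cosine at most $\delta$ in absolute value. Applied to $b$ and $a-b$, it gives $\|b\|_2\le\delta\|a-b\|_2$. Since $\|a-b\|_2^2=1+\|b\|_2^2$, we obtain
\begin{equation}\label{eq:wie}
\|a-b\|_2\le\chi,\qquad\|b\|_2\le\delta\chi .
\end{equation}

\begin{corollary}
Suppose $\delta<1/\sqrt{2r+1}$, so that $\gamma=\sqrt{2r}\,\delta\chi<1$. Let $\lambda>\frac{1+\gamma}{1-\gamma}\|W\|_\op$, and let $C$ contain the ball of radius $4\sqrt{2r+1}\,\lambda/m$ around $\Ts$. Then the solution is unique and has rank at most $r$.
\end{corollary}

\begin{proof}
Since $\rank b\le2r$, \eqref{eq:wie} gives $\|b\|_*\le\gamma$. Apply Theorem~\ref{thm:curved} with $\tau\ge1-\gamma$, $\kic\le1+\gamma$ and $\kappa=\sqrt{2r+1}$.
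\end{proof}

Compared with the bound of \cite{McR}, this saves a factor of order $\sqrt r$ in $\lambda$ and allows non-quadratic losses.

Multivariate regression needs no condition on $\delta$. Let $Y=X\Ts+\mathcal E$ and $\ell(\Theta)=\frac1{2n}\|Y-X\Theta\|_2^2$. Let $0<m\le\bar m$ be the extreme eigenvalues of $\Sigma=X^TX/n$. Then $Q\Delta=\Sigma\Delta$ and $W=-X^T\mathcal E/n$.

\begin{corollary}\label{cor:mult}
For every $\lambda>\chi\|W\|_\op$, the solution has rank at most $r$ and satisfies $\|\hat\Theta-\Ts\|_\op\le2\lambda/m$. Its rank is exactly $r$ if $\sigma_r(\Ts)>2\lambda/m$. For no design $X$ can $\chi$ be replaced by a smaller constant.
\end{corollary}

\begin{proof}
Here $b=\tilde uv^T$, where $\tilde u$ is the $\Sigma$-orthogonal projection of $u$ onto $\cU$. So $\tau=1$ by \eqref{eq:tau}. The matrix $a-b$ has rank one, so $\kic\le\chi$ by \eqref{eq:wie}. Theorem~\ref{thm:curved} gives the rank bound. The optimality condition is $\hat\Theta-\Ts=-\Sigma^{-1}(W+\lambda Z)$ with $\|Z\|_\op\le1$. This gives the error bound, and Weyl's inequality gives the exact rank. Optimality of $\chi$ is proved in Appendix~\ref{app:5}.
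\end{proof}

If $\mathcal E$ has independent centered $\sigma$-subgaussian entries, then $\|W\|_\op\lesssim\sigma\sqrt{\bar m(p_1+p_2)/n}$ with high probability. For a well-conditioned design, the rank is therefore recovered once $n\gtrsim\sigma^2(p_1+p_2)/\sigma_r(\Ts)^2$. Corollary 5.5 of \cite{LST} requires $r^2$ times as many samples, together with an irrepresentable condition.

\subsection{Pointwise irrepresentability does not suffice}

Consider a quadratic loss with Hessian $Q$, and a matrix $UDV^T$ of rank $r$ with tangent space $T$. With $w=W/\lambda$, the local condition of \cite{Bach,VPF} takes the form
\begin{equation}\label{eq:bach}
\|P_{T^\perp}Z\|_\op<1,\quad\text{where $Z$ is determined by $P_TZ=UV^T$ and $Z+w\in QT$.}
\end{equation}
It involves only the block $U^TbV$ of $b$, whereas \eqref{eq:tau} involves a larger block. One might hope that \eqref{eq:bach} at every matrix of rank $r$ implies $\rank\hat\Theta\le r$. This is false, as we show in Appendix~\ref{app:5}.

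\begin{proposition}\label{prop:counter}
There are a strongly convex quadratic loss on $\R^{3\times3}$ and a target $\Ts$ of rank one such that, for $\lambda=1$, condition \eqref{eq:bach} holds at every matrix of rank one and the solution has rank two.
\end{proposition}

\section{Conclusion}

For subspace models, a smooth convex loss selects the model whenever the quadratic losses given by its Hessians are irrepresentable. This holds for every closed convex penalty, and the resulting threshold for $\lambda$ is optimal. The same curve gives a theorem for curved models with no condition on the signal strength. For the nuclear norm, our condition is sharp in multivariate regression, but we do not show that it is necessary for a general loss. We also make no optimality claim for the term $s^{3/2}$ in Section~\ref{sec:ex}.

\appendix

\section{Proofs for Section 3}\label{app:3}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
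Along any ray from $\ts$ in $\ts+N$, the derivative of $\ell_0$ is nondecreasing, and it is at least $mh$ at distance $h\le2R$. Hence $m\min(\|\theta-\ts\|_2,2R)\le mR$, that is, $\|\theta-\ts\|_2\le R$. By convexity, $\ell_0(\theta)\le g^T(\theta-\ts)\le mR^2$. On $\ts+N$ outside the relative interior of $B$, we have $\ell_0\ge2mR^2$.

For $0\le t<1$, consider on $\ts+N$ the function
\[
f_t(\xi)=(1-t)\ell_0(\xi)+t\bigl(\ell_0(\xi)-g^T\xi\bigr).
\]
The second term is minimized at $\theta$. So $f_t>f_t(\theta)$ outside the relative interior of $B$, and $f_t$ has a minimizer $\xi_t$ in that interior. It satisfies $P_N\nabla\ell_0(\xi_t)=tP_Ng$, as does $\xi_1=\theta$. The map $P_N\nabla\ell_0$ is injective on $B$ and has an invertible derivative along $N$. By the inverse function theorem, $\xi_t$ is $C^1$ on $[0,1]$, and $\xi_0=\ts$.

For the last claim, $\ell_0$ is convex on $\ts+N$ with the single minimizer $\ts$, so it is coercive there. Then $f_t$ is coercive for $t<1$, and the same argument applies.
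\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LST}]
Put $H_\xi=(P_MQ_\xi P_M)^\dagger$ and $J_\xi=\Pi_\xi^T-\Id=Q_\xi H_\xi-\Id$, and drop the subscript at $\xi=\ts$. The constants of \cite{LST} satisfy $\rho\le\kappa_\rho\|\cdot\|_2$ and $\varrho\le\kappa_\varrho\|\cdot\|_2$ on $M$. They also satisfy $V(Jy)\le\kic\varrho^*(y)$ and $\varrho^*(y)\le\kappa_{\varrho^*}\|y\|_2$ for all $y$.

From $HQH_\xi=H_\xi$ and $HQ_\xi H_\xi=H$ we obtain
\[
J_\xi=J-J(Q_\xi-Q)H_\xi .
\]
Let $C$ be the ball in $M$ of radius $2\lambda K/m$ around $\ts$. Let $z\in A$ and $\varrho^*(w)\le\tau/(4\kic)$. Then $\|P_M(z+w)\|_2\le K$. Since $V$ is sublinear, for $\xi\in C$ we have
\[
V(J_\xi(z+w))\le(1-\tau)+\frac\tau4+\kic\kappa_{\varrho^*}L\,\frac{2\lambda K}m\,\frac Km<1-\frac\tau2,
\]
by the upper limit in \eqref{eq:window}. Apply Lemma~\ref{lem:geom} with $w=0$, and with $w=W/\lambda'$ for some $\lambda'<\lambda$ in the window. This gives Assumption~\ref{a:irr} and $\lambda_0\le\lambda'<\lambda$. Finally, $\|P_MW\|_2\le\kappa_\varrho\varrho^*(W)$ gives $R\le\lambda K/m$.
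\end{proof}

\section{Proofs for Section 4}\label{app:4}

\begin{proof}[Proof of Corollary~\ref{cor:glm}]
By Theorem~\ref{thm:main}, $\cL+\lambda\|\cdot\|_1$ has a minimizer $\theta_\lambda\in M$ within $\lambda\sqrt s/m$ of $\ts$. Put $G=\nabla\ell-\nabla\cL$ and $\nu=\sqrt{(s+\log p)/n}\le1$. For a fixed $\eta>0$, let $B'$ be the ball in $M$ of radius $\eta$ around $\theta_\lambda$.

For a unit vector $v$, the variable $x^Tv\,(\phi'(x^T\theta,y)-\phi'(x^T\theta',y))$ has subexponential norm $\lesssim\sigma^2\|\theta-\theta'\|_2$. Bernstein's inequality and chaining for mixed tails \cite[Theorem 3.5]{Dir} over the $s$-dimensional ball $B'$ give, for $u\ge1$,
\[
\sup_{\theta\in B'}|v^T(G(\theta)-G(\theta_\lambda))|\lesssim\sigma^2\eta\Bigl(\sqrt{\tfrac{s+u}n}+\tfrac{s+u}n\Bigr)
\]
with probability at least $1-e^{-u}$. Also, $v^TG(\theta_\lambda)$ is an average of centered variables with subgaussian norm $\lesssim\sigma$. Take a union bound over the coordinate vectors and a $\frac12$-net of the unit sphere of $M$. For some $c_1=c_1(\sigma)$, with probability at least $1-1/p$, all $\theta\in B'$ satisfy
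\[
\|G(\theta)\|_\infty\le c_1\bigl(\sqrt{\log p/n}+\eta\nu\bigr),\qquad\|P_MG(\theta)\|_2\le c_1(\nu+\eta\nu).
\]
Choose $\eta=4c_1\nu/m$. If $c$ is large, then $c_1\nu\le m/2$, $\eta\le\lambda\sqrt s/m$, and $\|G\|_\infty\le\tau\lambda/2$ on $B'$.

Let $\tb$ be any minimizer of $F$ over $B'$. Adding the optimality conditions of $\tb$ and $\theta_\lambda$ gives $(\nabla\ell(\tb)-\nabla\cL(\theta_\lambda))^T(\tb-\theta_\lambda)\le0$. Therefore
\begin{equation}\label{eq:interior}
m\|\tb-\theta_\lambda\|_2\le\|P_MG(\tb)\|_2\le\tfrac34m\eta .
\end{equation}
So $\tb$ minimizes $F$ over $M$, and $g=\nabla\cL(\tb)$ satisfies $\|g_S\|_\infty\le(1+\tau/2)\lambda$.

Apply Lemma~\ref{lem:curve} to $\cL$ with $R=3\lambda\sqrt s/(2m)$, and then \eqref{eq:avg} with $x=e_j$. For $j\notin S$ this gives $|g_j|\le(1-\tau)\|g_S\|_\infty$, and hence
\[
|\nabla_j\ell(\tb)|\le(1-\tau)(1+\tau/2)\lambda+\tau\lambda/2<\lambda .
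\]
Thus $\tb$ solves \eqref{eq:main}. All solutions have the same gradient, so all lie in $M$. The solution set is convex and, by \eqref{eq:interior}, avoids the relative boundary of $B'$. It is therefore contained in $B'$, which gives the error bound.
\end{proof}

\section{Proofs for Section 5}\label{app:5}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
Let $\Theta,\Theta'\in\cM$ and $D=\Theta-\Theta'$. For part 1, take $\cU$ containing the column space of $\Theta$ and $\cV$ containing $\row\Theta'$.

For part 2, let $Z\in\partial\|\Theta\|_*\cap\cZ$. Then $\|Z\|_\op=\sigma_{r+1}(Z)=1$. The subspace $E=\{v:\|Zv\|_2=\|v\|_2\}$ has dimension at least $r+1$ and contains $\row\Theta$. Also $Z^T\Theta\succeq0$. Every unit $v\in E$ satisfies $Z\in\partial\|Zvv^T\|_*$. Put $q(v)=v^TZ^TDv$. We first find a unit $v\in E$ with
\begin{equation}\label{eq:goodv}
q(v)\ge0,\qquad\rank\bigl(D-q(v)Zvv^T\bigr)\le2r .
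\end{equation}
Some unit $v_1\in E$ satisfies the rank condition. If $\rank D<2r$, any choice works. Otherwise $\row D=\row\Theta\oplus\row\Theta'$, and we take $v_1\in\row\Theta$. If $q(v_1)\ge0$, take $v=v_1$. If not, choose a unit $v_0\in E\cap\ker\Theta'$, which has $q(v_0)=v_0^TZ^T\Theta v_0\ge0$. The unit sphere of $E$ is connected, so it contains a zero $v$ of $q$. This $v$ satisfies \eqref{eq:goodv}.

Put $u=Zv$ and $D'=D-q(v)uv^T$. Then $u^TD'v=0$, so $D'^Tu$ lies in $E'=\row D'\cap v^\perp$. Note that $\dim E'\ge\rank D'-1$. Choose a subspace of $E'$ of dimension $\min(r,\dim E')$ that contains $D'^Tu$, and extend it to an $r$-dimensional $\cV\subseteq v^\perp$. Then
\[
\dim D'(\cV^\perp)\le\rank D'-\min(r,\dim E')\le r .
\]
Moreover $D'(\cV^\perp)\perp u$, because $D'^Tu\in\cV$. Extend $D'(\cV^\perp)$ to an $r$-dimensional $\cU\subseteq u^\perp$. Then $D'\in T(\cU,\cV)$, which proves part 2 with $c=q(v)$.
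\end{proof}

\begin{proof}[Optimality of $\chi$ in Corollary~\ref{cor:mult}]
Let $e,\bar e$ be orthonormal eigenvectors of $\Sigma$ for $m,\bar m$. Put $u=(\sqrt m\,e+\sqrt{\bar m}\,\bar e)/\sqrt{m+\bar m}$, so that $u^T\Sigma^{-1}u=\|\Sigma^{-1}u\|_2/\chi$. Take $U$ and $V$ with $r+1$ orthonormal columns and first columns $u$ and $v$, such that the range of $U$ contains $e$ and $\bar e$.

Let $x\in\spn(e,\bar e)$ have $u^Tx>0$. There is a positive definite $B$ with first column $U^Tx$. Then $\Theta=UBV^T$ has rank $r+1$ and $\Theta v=x$. It is the solution for
\[
W=-(\lambda u+\Sigma x)v^T,\qquad\Ts=\Theta+\Sigma^{-1}(\lambda UV^T+W).
\]
This $W$ comes from some $\mathcal E$, because $X$ has full column rank. The rows of $\Ts$ lie in the range of $V$ and $\Ts v=0$, so $\rank\Ts\le r$. The infimum of $\|W\|_\op$ over $x$ is the distance from the origin to a half-plane, namely $\lambda u^T\Sigma^{-1}u/\|\Sigma^{-1}u\|_2=\lambda/\chi$.
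\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $A=\diag(0,\frac12,0)$, $E=e_3e_3^T$ and $\Ts=\frac16(2,1,0)^T(2,1,0)$. For unit vectors $u,v$, let $T$ be the tangent space at $uv^T$. Define the compact set
\[
\mathcal D=\{uv^T-P_TA:\ u,v\perp e_3\}.
\]
We first show that $\Ts$ is not in the convex hull of $\mathcal D$. Let $L_0=\diag(1,2,0)$, $c=u_1v_1$ and $s=u_2v_2$, so that $|c|+|s|\le1$. Then
\[
\langle L_0,uv^T-P_TA\rangle=c+2s-1+\tfrac12c(s+2c)\le1-\tfrac12|c|(1-|c|)\le1 .
\]
The value $1$ requires $|c|=1$ or $|s|=1$, and then the element of $\mathcal D$ is diagonal. But $\langle L_0,\Ts\rangle=1$ and $\Ts$ is not diagonal. By separation, some matrix $L$ supported on the upper left $2\times2$ block has $\langle L,D-\Ts\rangle<0$ for all $D\in\mathcal D$.

For small $\epsilon>0$, define a positive definite operator $Q$ and two matrices by
\[
QD=D+\epsilon\langle L,D\rangle E+\epsilon\langle E,D\rangle L,\qquad Z_0=A+\Ts+E,\qquad W_0=Q\Ts-Z_0 .
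\]
We claim that \eqref{eq:bach} holds with $w=W_0$ for all unit $u,v\in\R^3$, once $\epsilon$ is small. Write $Z=QD-W_0$ with $D\in T$. Then
\begin{equation}\label{eq:cert}
P_{T^\perp}Z=P_{T^\perp}\Bigl[A+\epsilon\langle E,D\rangle L+\bigl(1+\epsilon\langle L,D-\Ts\rangle\bigr)E\Bigr].
\end{equation}
As $\epsilon\to0$, $D$ tends to $uv^T-P_T(A+E)$ uniformly in $u,v$. Suppose \eqref{eq:bach} fails along a sequence with $\epsilon\to0$ and $(u,v)$ convergent. In the limit $\|P_{T^\perp}(A+E)\|_\op\ge1$, which forces $u,v\perp e_3$. So $D$ tends to a point of $\mathcal D$, and eventually $\langle L,D-\Ts\rangle<0$. The bracket in \eqref{eq:cert} is block diagonal, and both blocks then have norm less than one. This contradiction proves the claim.

Fix such an $\epsilon$. By compactness, \eqref{eq:bach} also holds for all $u,v$ when $w$ is close to $W_0$. The matrix $Z_0$ has eigenvalues $1,1,\frac13$, with top eigenvectors $y=(1,1,0)^T$ and $e_3$. So $Z_0\in\partial\|\Theta_h\|_*$ for the rank-two matrix $\Theta_h=h(yy^T+E)$, $h>0$. Take $h$ small, $W=W_0-Q\Theta_h$, and
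\[
\ell(\Theta)=\tfrac12\langle\Theta-\Ts,Q(\Theta-\Ts)\rangle+\langle W,\Theta\rangle .
\]
Then $\nabla\ell(\Theta_h)+Z_0=0$, so $\Theta_h$ is the solution for $\lambda=1$.
\end{proof}

\end{document}
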